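\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cLL}{\mathrm{LL}}
\newcommand{\cLS}{\mathrm{LS}}
\newcommand{\cSS}{\mathrm{SS}}
\newcommand{\prob}[3]{
\begin{description}
  \item[Name:] #1
  \item[Given:] #2
  \item[Find:] #3
\end{description}}

\title{Kemeny Consensus with Ties Has an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A Kemeny consensus is NP-hard to find and coNP-complete to recognize, so it
is natural to ask how close to one an efficient algorithm can get. When the
votes are total orders, a polynomial-time approximation scheme has been known
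since 2007. When the votes may contain ties, the best known ratio has been
$3/2$, and the existence of a scheme has been open. We show that a scheme
exists. More generally, we give a deterministic efficient polynomial-time
approximation scheme for minimum feedback arc set with arbitrary arc weights
that satisfy the triangle inequality. The candidates may also carry weights,
given in binary. The main step is a structure theorem for rankings that cannot
be improved by moving one candidate. We also give a scheme for Kemeny's
original formulation, in which the consensus itself may contain ties.
\end{abstract}

\section{Introduction}

The Kemeny rule~\citep{kem} combines the preferences of many voters into a
consensus: a ranking that contradicts as few of their pairwise comparisons as
possible. In many applications the votes contain ties. Reviewers give the same
grade to several papers, customers rate products with one to five stars, and a
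search engine does not distinguish among the pages that it does not return.

Exact questions about the rule are hard. Computing a consensus is
NP-hard~\citep{btt}, even for three voters~\citep{pet,mad}, and the winner
problem is complete for parallel access to NP~\citep{hsv}. \citet{fh} showed
that it is coNP-complete just to check a proposed consensus. This leaves the
question of how good a ranking can be guaranteed in polynomial time.

For votes without ties, \citet{kms} answered this question with a
polynomial-time approximation scheme (PTAS). Their scheme solves weighted
feedback arc set (FAS) when the total weight on a pair of candidates is the
same for all pairs, up to a constant factor. Ties destroy this property, since
one pair may be compared by every voter and another by almost none. The
property that survives is the triangle inequality. \citet{acn} gave a
$2$-approximation for FAS under the triangle inequality, and \citet{ail} gave
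a $3/2$-approximation for votes with ties; see \citet{vzw} for deterministic
versions. To our knowledge, no ratio below $3/2$ was known for either problem.
\citet{mm} found a PTAS for top-lists, where ties occur only at the bottom of
a vote, and left the case of arbitrary ties as ``an outstanding open
problem.''

We solve this problem. All of our schemes are deterministic and efficient,
meaning that the exponent of the running time does not depend on the accuracy.
\begin{itemize}
\item FAS under the triangle inequality has an approximation scheme, and so
does Kemeny consensus for votes with arbitrary ties. (Section~\ref{s:main})
\item The reason is structural. Every locally optimal ranking can be cut into
intervals so that reordering within the intervals gives a nearly optimal
ranking, and so that it suffices to solve each interval up to a small additive
error. (Section~\ref{s:local})
\item The scheme allows candidates with weights given in binary, a model that
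\citet{fh} propose for further study. (Section~\ref{s:scheme})
\item There is also a scheme for Kemeny's original problem, where both the
votes and the consensus may contain ties. For this problem we know only of
earlier constant-factor guarantees~\citep{fkmsv}. (Section~\ref{s:weak})
\end{itemize}

The plan of combining single-candidate moves with additive approximation on
intervals is due to \citet{kms}, and Section~\ref{s:weak} adapts their
divide-and-conquer argument. That argument bounds errors by counting pairs,
which is not enough when different pairs have very different weights. Our main
contribution is the analysis in Section~\ref{s:local} that replaces it.

\section{Preliminaries}

An election has a set $C$ of $m$ candidates and a collection of $n$ voters.
Each vote is a \emph{weak order}, i.e., an ordered partition of $C$ into
\emph{classes} of tied candidates. We write $>$ for strict preference and
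$\sim$ for a tie. A \emph{ranking} is a total order. We view it as a bijection
$\pi\colon C\to\{1,\dots,m\}$, and say that $u$ \emph{precedes} $v$ if
$\pi(u)<\pi(v)$. An \emph{interval} of $\pi$ is a set of candidates with
consecutive positions.

Let $N(u,v)$ be the number of voters who strictly prefer $u$ to $v$. A
\emph{Kemeny consensus} is a ranking that minimizes
$\sum_{\pi(u)<\pi(v)}N(v,u)$. If the candidates have weights
$\mu$~\citep{kv}, the term for $u$ and $v$ is multiplied by $\mu(u)\mu(v)$.

\begin{example}\label{ex}
Take one copy of each of the votes
\[ a>b>c\sim d,\qquad b>c>a\sim d,\qquad c>a>b\sim d, \]
and $100$ copies of $a\sim b\sim c>d$. The ranking $a>b>c>d$ is a consensus,
with cost $4$. The pair $\{a,b\}$ is compared by $3$ voters and the pair
$\{a,d\}$ by $102$. We could equalize the pairs by counting each tie as half a
vote in each direction. But this adds $151.5$ to the cost of every ranking, so
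a good ratio for the new objective says little about the old one.
\end{example}

An \emph{efficient polynomial-time approximation scheme} (EPTAS) takes an
instance $x$ and a number $\varepsilon\in(0,1]$, and returns a solution of
cost at most $(1+\varepsilon)\opt$ in time $f(\varepsilon)|x|^{O(1)}$, where
$f$ is computable.

The only outside tool that we need is additive approximation, which goes back
to \citet{afk} and \citet{fk}. The appendix derives the following form from
the weak regularity algorithm of \citet{flz}.

\begin{lemma}\label{l:dense}
Given $\delta>0$ and a rational matrix $B\in[-1,1]^{C\times C}$, we can
deterministically find a total order that minimizes $\sum_{u>v}B(u,v)$ up to
an additive error of $\delta m^2$, in time $f(\delta)$ times a fixed
polynomial in the input size. The same holds for minimization over weak
orders.
\end{lemma}

\section{Consensus Approximation}\label{s:main}

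In the following problem, $c(u,v)$ is the cost of letting $u$ precede $v$. In
graph terms, it is the weight of the arc from $v$ to $u$.

\prob{Triangle-Inequality FAS}
{A set $C$, positive integer weights $\mu(v)$, and nonnegative integer costs
$c(u,v)$ such that $c(v,v)=0$ and $c(u,w)\le c(u,v)+c(v,w)$ for all
$u,v,w\in C$. All numbers are in binary.}
{A ranking $\pi$ that minimizes
$\cost(\pi)=\sum_{\pi(u)<\pi(v)}\mu(u)\mu(v)c(u,v)$.}

\begin{theorem}\label{t:main}
Triangle-Inequality FAS has a deterministic EPTAS.
\end{theorem}

\begin{corollary}\label{c:kemeny}
Kemeny consensus for votes with ties has a deterministic EPTAS, even if the
candidates have binary weights.
\end{corollary}

\begin{proof}
Let $c(u,v)=N(v,u)$. A weak order that has $w>u$ also has $w>v$ or $v>u$, so
$c$ satisfies the triangle inequality.
\end{proof}

Unless P${}={}$NP, the running time cannot be made polynomial in
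$1/\varepsilon$, since the unweighted problem is NP-hard and has polynomially
bounded integer costs.

Theorem~\ref{t:main} rests on a statement about unit weights, for which we
need some notation. For a ranking $\alpha$, let $\alpha_t$ be the set of its
first $t$ candidates. Let $c_\alpha(u,v)$ be what $\alpha$ pays for the pair
$\{u,v\}$, which is $c(u,v)$ if $u$ precedes $v$ and $c(v,u)$ otherwise. For
$v\in C$ and $P\subseteq C$, let
\[
 b_\alpha(v)=\sum_{w\in C}c_\alpha(v,w),\qquad
 g(v,P)=\sum_{w\in P}c(w,v)+\sum_{w\notin P}c(v,w).
\]
Thus $b_\alpha(v)$ is the cost of the pairs that contain $v$, and
$g(v,\alpha_t)$ is the cost of these pairs after $v$ is moved to the gap that
follows position $t$. The \emph{regret} of $v$ in $\alpha$ is
$b_\alpha(v)-\min_{0\le t\le m}g(v,\alpha_t)$. It is nonnegative, and it is
zero if $\alpha$ is optimal. Finally, for arbitrary weights and $I\subseteq C$,
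let
\[
 d(u,v)=c(u,v)+c(v,u),\qquad
 D(I)=\sum_{\{u,v\}\subseteq I}\mu(u)\mu(v)d(u,v).
\]
The function $d$ is symmetric and satisfies the triangle inequality.

\begin{theorem}\label{t:blocks}
Suppose that all candidates have weight $1$. Let $k\ge30$ be an integer, and
let $\pi$ be a ranking whose regrets sum to at most $\cost(\pi)/k$. Then $\pi$
can be cut into consecutive intervals $I_1,I_2,\dots$, called blocks, such
that
\begin{enumerate}
\item[(a)] $\sum_j D(I_j)\le 1152\,e^{2k^5}\cost(\pi)$, and
\item[(b)] some ranking $\rho$ with $I_1>I_2>\cdots$ has
$\cost(\rho)\le\opt+5200\,\cost(\pi)/k$.
\end{enumerate}
\end{theorem}

We will see that a block $I$ can be solved up to an error of $\delta D(I)$ for
any fixed $\delta>0$. Part~(a) says that we can afford these errors, and
part~(b) says that we can afford to treat the blocks separately.

\section{Locally Optimal Rankings}\label{s:local}

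In this section we prove Theorem~\ref{t:blocks}. Fix an optimal ranking
$\sigma$, and picture each candidate as traveling from its position in $\pi$
to its position in $\sigma$. We cut $\pi$ at random, preferring the places
where traffic is light. Inside a block the traffic is then heavy everywhere,
and this gives~(a). A candidate is unlikely to meet a block boundary unless
its trip passes a bottleneck. The candidates that do pass a bottleneck are
sparse, but they may account for most of the cost. We show that they can be
left close to their positions in $\pi$ at little loss.

\paragraph{Cuts and long candidates.}
For $1\le t<m$, \emph{cut} $t$ is the gap between positions $t$ and $t+1$. Its
\emph{width} is
\[ W(t)=|\pi_t\setminus\sigma_t|=|\sigma_t\setminus\pi_t|. \]
Since $W(t)=t-|\pi_t\cap\sigma_t|$, we have $|W(t+1)-W(t)|\le1$. Candidate $v$
\emph{crosses} the cuts in
\[ X(v)=\{t:\min(\pi(v),\sigma(v))\le t<\max(\pi(v),\sigma(v))\}. \]
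Exactly $2W(t)$ candidates cross cut $t$. Let $\ell(v)=|X(v)|$. We call $v$
\emph{long} if it crosses a cut of width at most $\ell(v)/k^4$, and
\emph{short} otherwise. A long candidate has $\ell(v)\ge k^4$, since a cut
that is crossed has positive width.

\begin{lemma}\label{l:sparse}
For every cut $t$, the sum of $1/\ell(v)$ over the long candidates $v$ that
cross $t$ is at most $10/k^2$.
\end{lemma}

\begin{proof}
Let $W=W(t)$, and assume $W\ge1$. The candidates with $\ell(v)>k^2W$
contribute at most $2W/(k^2W)=2/k^2$. Every other candidate $v$ in the sum
crosses a cut $s$ of width at most $W/k^2$. So
$\ell(v)>|s-t|\ge W-W/k^2\ge W/2$. Also, $v$ crosses the nearest cut of width
at most $W/k^2$ on one of the two sides of $t$. Hence there are at most
$4W/k^2$ such candidates, and they contribute at most $8/k^2$.
\end{proof}

Let $r(v)$ be the regret of $v$ in $\pi$. For a candidate $v$ and a position
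$t$, let
\[
 b(v)=b_\pi(v)+b_\sigma(v),\qquad
 \omega(t)=b(\pi^{-1}(t))+b(\sigma^{-1}(t)).
\]
Then $\sum_v b(v)\le4\,\cost(\pi)$ and $\sum_t\omega(t)\le8\,\cost(\pi)$. For
a long candidate $v$, let
\[
 \beta(v)=\frac1{\ell(v)}\sum_{t\in X(v)}\omega(t),\qquad
 a(v)=\frac{b(v)}k+k\beta(v)+r(v).
\]
We can afford to lose a constant multiple of $a(v)$ for each long $v$. Indeed,
Lemma~\ref{l:sparse} gives $\sum_{v\text{ long}}\beta(v)\le80\,\cost(\pi)/k^2$,
and so
\begin{equation}\label{e:A}
 A:=\sum_{v\text{ long}}a(v)\le 85\,\cost(\pi)/k.
\end{equation}

\paragraph{Two uses of the triangle inequality.}
The first says that the cost of putting a candidate at a given cut is about
the same in $\pi$ and in $\sigma$, with an error that does not depend on the
candidate.

\begin{lemma}\label{l:exchange}
For all $v\in C$ and $1\le t\le m$, we have
$|g(v,\pi_t)-g(v,\sigma_t)|\le2\omega(t)$.
\end{lemma}

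\begin{proof}
Match $\pi_t\setminus\sigma_t$ with $\sigma_t\setminus\pi_t$ arbitrarily, and
let $z=\pi^{-1}(t)$. The contribution of a matched pair $(u,w)$ to
$g(v,\pi_t)-g(v,\sigma_t)$ is
\[
 \bigl(c(u,v)-c(w,v)\bigr)+\bigl(c(v,w)-c(v,u)\bigr)
 \le2c(u,w)\le2c(u,z)+2c(z,w).
\]
Since $\pi(u)\le\pi(z)<\pi(w)$, these bounds sum to at most
$2b_\pi(z)\le2\omega(t)$. For the other direction, exchange $\pi$ and
$\sigma$.
\end{proof}

The second says that little is at stake near the two ends of a long trip. For
a long candidate $v$, let $h(v)=\lfloor\ell(v)/k\rfloor\ge\ell(v)/(2k)$. For
$\alpha\in\{\pi,\sigma\}$, let $F_\alpha(v)$ be the first $h(v)$ candidates
that $v$ would pass if it were moved in $\alpha$ toward its position in the
other ranking.

\begin{lemma}\label{l:ends}
Let $v$ be long and let $\alpha\in\{\pi,\sigma\}$.
\begin{enumerate}
\item[(i)] If the pairs $\{v,w\}$ with $w\in F_\alpha(v)$ are all ordered
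opposite to $\alpha$, then their total cost is at most $2a(v)$.
\item[(ii)] Every set $S$ of at most $h(v)$ candidates satisfies
$\sum_{w\in S}c_\alpha(v,w)\le10a(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha'$ be the other ranking. Write $x=\alpha(v)$, $y=\alpha'(v)$,
$\ell=\ell(v)$, $h=h(v)$, and $F=F_\alpha(v)$. We use $\beta(v)$ only through
the fact that $\omega$ sums to at most $\ell\beta(v)$ over the positions
strictly between $x$ and $y$. So we may assume $x<y$, by reversing both
rankings and transposing $c$ if necessary. Then $F$ occupies positions
$x+1,\dots,x+h$ of $\alpha$.

There are $y-1$ candidates $z$ with $\alpha'(z)<y$, and $v$ is not one of
them. So at least $(y-1)-(x+h-1)=\ell-h$ of them have $\alpha(z)>x+h$. If such
a candidate has neither of its positions strictly between $x$ and $y$, then it
belongs to $\alpha'_t\setminus\alpha_t$ for every $t\in X(v)$. Since $v$ is
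long, this happens for at most $\ell/k^4$ candidates. The remaining ones form
a set $Z$ with
\[
 |Z|\ge\ell/2,\qquad \sum_{z\in Z}b(z)\le\ell\beta(v),\qquad
 \sum_{z\in Z}c(z,v)\le b_{\alpha'}(v).
\]
By averaging, some $z\in Z$ has
$b(z)+h\,c(z,v)\le2\beta(v)+2b(v)/k\le2a(v)$. Every member of $\alpha_{x+h}$
precedes $z$ in $\alpha$. Hence every $T\subseteq\alpha_{x+h}$ with
$|T|\le h$ satisfies
\begin{equation}\label{e:proxy}
 \sum_{w\in T}c(w,v)\le\sum_{w\in T}\bigl(c(w,z)+c(z,v)\bigr)
 \le b_\alpha(z)+h\,c(z,v)\le2a(v).
\end{equation}
Taking $T=F$ proves (i).

For (ii), note that the regret of $v$ in $\alpha$ is at most $r(v)$. Applying
this to the move of $v$ past $F$ gives
\begin{equation}\label{e:front}
 \sum_{u\in F}c(v,u)\le\sum_{u\in F}c(u,v)+r(v)\le3a(v).
\end{equation}
The members of $S$ that precede $v$ in $\alpha$ contribute at most $2a(v)$
by~\eqref{e:proxy}, and those in $F$ contribute at most $3a(v)$
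by~\eqref{e:front}. For each $w\in S$ that follows $F$, average the inequality
$c(v,w)\le c(v,u)+c(u,w)$ over $u\in F$. These members of $S$ contribute at
most
\[
 \frac{|S|}h\sum_{u\in F}c(v,u)+\frac1h\sum_{u\in F}b_\alpha(u)
 \le3a(v)+2k\beta(v)\le5a(v).\qedhere
\]
\end{proof}

Call two distinct long candidates \emph{neighbors} if they cross a common cut.
Two long candidates that are not neighbors are ordered in the same way by
$\pi$ and $\sigma$. For any ranking $\alpha$, write
$\cost(\alpha)=\cLL(\alpha)+\cLS(\alpha)+\cSS(\alpha)$, where the three terms
are the costs of the pairs with two, one, and no long members.

\begin{lemma}\label{l:long}
Each of $\pi$ and $\sigma$ pays at most $10A$ in total for the pairs of
neighbors. Moreover, $\cLS(\pi)\le\cLS(\sigma)+27A$.
\end{lemma}

\begin{proof}
Fix a long candidate $v$. The sets $X(w)$ of its neighbors $w$ with
$\ell(w)\le\ell(v)$ all lie in one range of at most $3\ell(v)$ cuts. Summing
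Lemma~\ref{l:sparse} over this range shows that there are at most
$30\ell(v)/k^2\le\ell(v)/k$ such neighbors, and hence at most $h(v)$. Assign
each pair of neighbors to a member with the larger value of $\ell$. The first
claim now follows from Lemma~\ref{l:ends}(ii).

Among the positions of $F_\sigma(v)$ in $\sigma$, there is a position $t$ with
$\omega(t)\le\ell(v)\beta(v)/h(v)\le2a(v)$. Moving $v$ in $\sigma$ to cut $t$
passes only members of $F_\sigma(v)$. By Lemmas~\ref{l:exchange}
and~\ref{l:ends}(i),
\[
 b_\pi(v)\le r(v)+g(v,\pi_t)\le r(v)+2\omega(t)+g(v,\sigma_t)
 \le b_\sigma(v)+7a(v).
\]
Summing over the long candidates gives
$2\cLL(\pi)+\cLS(\pi)\le2\cLL(\sigma)+\cLS(\sigma)+7A$. By the first claim,
$\cLL(\sigma)\le\cLL(\pi)+10A$, and the second claim follows.
\end{proof}

\paragraph{The blocks.}
Let $L=k^5$. Give each cut $t$ of positive width a half-open segment of length
$1/W(t)$, and lay these segments end to end on the real line, in the order of
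the cuts. Choose $\xi$ uniformly from $[0,L)$. \emph{Select} every cut of
width zero, and every cut whose segment contains a point of
$\xi+L\mathbb Z$. The selected cuts divide $\pi$ into blocks. (\citet{mm} use
a randomly shifted grid on scores computed from the votes. Our grid depends on
$\sigma$ and is used only in the analysis.)

Call a short candidate \emph{broken} if it crosses a selected cut. The cuts
crossed by a short candidate are consecutive, and their segments have total
length at most $k^4$. So each short candidate is broken with probability at
most $1/k$.

\begin{lemma}\label{l:block}
For every $\xi$, a block $I$ that occupies positions $p,\dots,q$ satisfies
$D(I)\le144\,e^{2L}\,\Omega$, where $\Omega=\sum_{t=p}^q\omega(t)$.
\end{lemma}

\begin{proof}
Assume $|I|\ge2$. The inner cuts $p,\dots,q-1$ have positive width, and the
reciprocals of their widths sum to at most $L$. Let $\nu$ be their least
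width, attained at $t_0$. Then $W(t)\le\nu+|t-t_0|$. If there are $i$ inner
cuts on one side of $t_0$, counting $t_0$ itself, then
\[
 L\ge\frac1\nu+\dots+\frac1{\nu+i-1}\ge\ln\frac{\nu+i}\nu .
\]
Hence $|I|\le2\nu e^L$. Let $j=\min(\lceil\nu/2\rceil,|I|)$, so that
$|I|/j\le4e^L$.

Let $s,s'\in\{p,\dots,q\}$ with $|s-s'|\le j$. We claim that
$Z=\sigma_{s'}\setminus\pi_{s-1}$ has at least $\nu/2$ members. If $s\le s'$,
there is an inner cut $t$ with $s-1\le t\le s'$, and $Z$ contains
$\sigma_t\setminus\pi_t$. If $s>s'$, then $s'$ is an inner cut, and
$|Z|\ge W(s')-(s-1-s')\ge\nu-(j-1)\ge\nu/2$.

Let $u=\pi^{-1}(s)$ and $u'=\sigma^{-1}(s')$. Every $z\in Z$ satisfies
$c(u,u')\le c(u,z)+c(z,u')=c_\pi(u,z)+c_\sigma(z,u')$. Averaging over $Z$
gives $c(u,u')\le2(b(u)+b(u'))/\nu$. The same bound holds for $c(u',u)$, by
exchanging $\pi$ and $\sigma$. So $d(u,u')\le4(b(u)+b(u'))/\nu$. Applying this
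to $(s,s')$ and to $(s',s')$, we obtain
\begin{equation}\label{e:step}
 d(\pi^{-1}(s),\pi^{-1}(s'))\le8(\omega(s)+\omega(s'))/\nu .
\end{equation}

Some residue class modulo $j$ within $\{p,\dots,q\}$ has total $\omega$-value
at most $\Omega/j$. Let $z_0$ be the candidate that $\pi$ puts at the first
position of this class. From any position $s$ of the block, step to a nearest
position of the class, and then follow the class to its first position.
By~\eqref{e:step}, $d(\pi^{-1}(s),z_0)\le8(\omega(s)+2\Omega/j)/\nu$.
Therefore
\[
 D(I)\le|I|\sum_{u\in I}d(u,z_0)
 \le\frac{8|I|}\nu\Bigl(1+\frac{2|I|}j\Bigr)\Omega
 \le144\,e^{2L}\,\Omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blocks}]
Part (a) holds for every $\xi$, by Lemma~\ref{l:block} and
$\sum_t\omega(t)\le8\,\cost(\pi)$.

For part (b), choose $\theta$ uniformly from $(0,1/k)$, independently of
$\xi$. Give each short candidate $w$ the \emph{key} $\sigma(w)$, and give each
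long candidate $v$ the key $(1-\theta)\pi(v)+\theta\sigma(v)$. With
probability one, all keys are distinct and no long candidate has an integer
key. The ranking $\rho$ keeps the blocks in their order in $\pi$. Within a
block with positions $p,\dots,q$, it puts the long candidates with key below
$p$ first, the long candidates with key above $q$ last, and all others in
between. Each of these three groups is sorted by key.

We bound the three parts of $\cost(\rho)$. Let $B_1$ be what $\pi$ pays for
the pairs of short candidates that include a broken one. Let $B_2$ be what
$\pi$ pays for the pairs of a long and a broken candidate. Then
$\E[B_1+B_2]\le\sum_w b_\pi(w)/k=2\,\cost(\pi)/k$.

\emph{Two short candidates.} The key of an unbroken short candidate lies in
the range of positions of its block. So $\rho$ orders two short candidates as
$\sigma$ does, except possibly when they are in different blocks and one of
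them is broken. In that case $\rho$ orders them as $\pi$ does. Hence
\[ \cSS(\rho)\le\cSS(\sigma)+B_1. \]

\emph{Two long candidates.} These are ordered by key or as in $\pi$. In both
cases $\rho$ agrees with $\pi$ and $\sigma$ whenever those two agree. So if
$\rho$ differs from $\sigma$ on the pair, then the two candidates are
neighbors and $\rho$ agrees with $\pi$. By Lemma~\ref{l:long},
\[ \cLL(\rho)\le\cLL(\sigma)+10A. \]

\emph{One long and one short candidate.} Fix a long candidate $v$ in a block
with positions $p,\dots,q$, and let $t$ be its key rounded down. Then
$t\in X(v)$, and $t$ takes each value with probability at most $k/\ell(v)$. So
$\E[\omega(t)]\le k\beta(v)\le a(v)$. Also, moving $v$ in $\pi$ to cut $t$
passes only members of $F_\pi(v)$.

Suppose first that the key of $v$ is outside $[p,q]$. Relative to the short
candidates, $v$ has then been moved to an end of its block, passing only
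members of $F_\pi(v)$. By Lemma~\ref{l:ends}(i), the pairs of $v$ with short
candidates cost at most $2a(v)$ more in $\rho$ than in $\pi$.

Now suppose that the key is inside $[p,q]$. If a short candidate $w$ is
unbroken or is in the block of $v$, then it precedes $v$ in $\rho$ exactly
when $w\in\sigma_t$. So $c_\rho(v,w)$ equals the term for $w$ in
$g(v,\sigma_t)$. For the other short candidates, $c_\rho(v,w)=c_\pi(v,w)$, and
this is counted in $B_2$. By Lemmas~\ref{l:exchange} and~\ref{l:ends}(i),
\[
 g(v,\sigma_t)\le g(v,\pi_t)+2\omega(t)\le b_\pi(v)+2a(v)+2\omega(t).
\]
Since $t\in X(v)$, a long candidate that is not a neighbor of $v$ contributes
the same term to $g(v,\sigma_t)$ and to $b_\pi(v)$. We cancel these terms and
drop the terms for neighbors on the left.

In both cases we obtain
\begin{multline*}
 \sum_{w\text{ short}}c_\rho(v,w)\le\sum_{w\text{ short}}c_\pi(v,w)
 +\sum_{w\text{ broken}}c_\pi(v,w)\\
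 +\sum_{w\text{ neighbor of }v}c_\pi(v,w)+2a(v)+2\omega(t).
\end{multline*}
Sum over the long candidates $v$, take expectations, and apply both parts of
Lemma~\ref{l:long}. This gives
\[
 \E[\cLS(\rho)]\le\cLS(\pi)+\E[B_2]+24A\le\cLS(\sigma)+\E[B_2]+51A.
\]

Adding the three bounds and using~\eqref{e:A}, we get
\[
 \E[\cost(\rho)]\le\opt+61A+2\,\cost(\pi)/k\le\opt+5200\,\cost(\pi)/k.
\]
So some choice of $\xi$ and $\theta$ satisfies (b).
\end{proof}

\section{The Approximation Scheme}\label{s:scheme}

We now return to arbitrary weights. To \emph{split} a candidate $v$ is to
replace it by \emph{clones} whose positive rational weights sum to $\mu(v)$.
The clones inherit the costs of $v$. In particular, two clones of $v$ have
cost zero in either order, and the triangle inequality still holds. The
following standard observation is similar to the one that \citet{con} uses for
the Slater rule.

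\begin{lemma}\label{l:clone}
Splitting candidates does not change the optimum. A ranking of the clones can
be turned in polynomial time into a ranking of the original candidates of no
greater cost.
\end{lemma}

\begin{proof}
The rankings that keep the clones of each candidate together correspond to the
original rankings and have the same costs. Given any ranking of the clones,
take the candidates $v$ one at a time. Find the clone of $v$ that pays the
least per unit of weight, and move all other clones of $v$ next to it. This
does not increase the cost, and it does not separate clones that were gathered
earlier.
\end{proof}

Next we solve a single block. The idea of evening out a metric by splitting
its outlying points comes from the scheme of \citet{fdk} for metric maximum
cut.

\begin{lemma}\label{l:additive}
Given an instance of Triangle-Inequality FAS and $\delta>0$, we can
deterministically find a ranking of cost at most $\opt+\delta D(C)$, in time
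$f(\delta)$ times a fixed polynomial in the input size.
\end{lemma}

\begin{proof}
Let $D=D(C)$, and assume $D>0$. Let $M=\sum_v\mu(v)$, let
$d_v=\sum_w\mu(w)d(v,w)/M$, and let $\bar d=\sum_v\mu(v)d_v/M=2D/M^2$. By the
triangle inequality,
\[ c(u,v)\le d_u+d_v\le(d_u+\bar d)(d_v+\bar d)/\bar d. \]
Split each $v$ into
$m_v=\lceil m\,\mu(v)(d_v+\bar d)/(2M\bar d)\rceil$ clones of equal weight.
There are at most $2m$ clones, and the weighted cost of an ordered pair of
clones is
\[
 \frac{\mu(u)\mu(v)c(u,v)}{m_um_v}\le\frac{4M^2\bar d}{m^2}=\frac{8D}{m^2}.
\]
Divide these costs by $8D/m^2$ and apply Lemma~\ref{l:dense} with accuracy
$\delta/32$. In the original units the error is at most $\delta D$. Now apply
Lemma~\ref{l:clone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k=\lceil21000/\varepsilon\rceil$ and $\delta=1/(1152\,k\,9^{k^5})$. After
multiplying all weights by $k$, we may assume that they are multiples of $k$.
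One \emph{round} of the algorithm takes a ranking and does the following.
\begin{enumerate}
\item While moving one candidate lowers the cost by more than a $1/(km)$
fraction, make such a move. Call the result $\pi$.
\item Split each candidate into $k$ clones of equal weight, called
\emph{pieces}, and keep them together in $\pi$.
\item For every interval $J$ of pieces, use Lemma~\ref{l:additive} to rank $J$
within $\delta D(J)$ of its optimum.
\item Among all partitions of $\pi$ into intervals of pieces, find the one for
which the concatenation of the rankings from Step~3 is cheapest. Merge the
pieces by Lemma~\ref{l:clone}, and output the result.
\end{enumerate}
Costs are integers, so the number of moves in Step~1 is polynomial in $k$ and
the input size. The cost of a concatenation is $\cost(\pi)$ plus the sum of
the changes within its intervals, so Step~4 is a shortest-path computation in
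an acyclic graph.

We claim that the output $\tau$ of a round satisfies
\begin{equation}\label{e:round}
 \cost(\tau)\le\opt+5205\,\cost(\pi)/k.
\end{equation}
For the analysis only, split all pieces into clones of weight $1$. As a unit
clone moves through the clones of one candidate, its cost changes linearly. So
it has a best location that lies between two candidates or at an end of the
ranking. The regrets of the unit clones of $v$ therefore sum to the largest
gain from moving $v$, which is at most $\cost(\pi)/(km)$. Thus
Theorem~\ref{t:blocks} applies to the unit clones, and gives blocks and a
ranking $\rho$.

Call a piece \emph{divided} if it has a block boundary in its interior. Make
each divided piece a block of its own, by removing the boundaries inside it
and adding boundaries at its ends. Every other new block is contained in an
old block, and we order it as $\rho$ does. A single piece has $D=0$, so the
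sum of $D$ over the blocks does not grow.

Suppose that this changes the order of two unit clones of different
candidates. Then they are now ordered as in $\pi$, and they are separated by a
new boundary but by no old one. So one of them lies in a divided piece, and
that piece is the first or the last divided piece of its candidate. Such
pieces hold at most a $2/k$ fraction of the weight of each candidate. Hence
the cost grows by at most $4\,\cost(\pi)/k$.

The new partition is one of those considered in Step~4. By
Theorem~\ref{t:blocks}(a), the errors from Step~3 on its blocks sum to at most
$\cost(\pi)/k$. Together with Lemma~\ref{l:clone}, this
proves~\eqref{e:round}.

Start with any ranking and perform rounds, each on the output of the previous
one, until a round returns a ranking that costs at least half as much as its
input. The number of rounds is polynomial in the input size. In the last round
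$\cost(\pi)\le2\,\cost(\tau)$, so~\eqref{e:round} gives
$\cost(\tau)\le\opt+(\varepsilon/2)\cost(\tau)$. Hence
$\cost(\tau)\le(1+\varepsilon)\opt$.
\end{proof}

\section{Ties in the Consensus}\label{s:weak}

In the formulation of \citet{kem}, the consensus is a weak order. For a weak
order $\alpha$, let $\alpha(u,v)$ be $1$, $0$, or $-1$ according to whether
$u>v$, $u\sim v$, or $v>u$.

\prob{Weak-Order Kemeny Consensus}
{An election with weak orders $\gamma_1,\dots,\gamma_n$ as votes.}
{A weak order $\alpha$ that minimizes
$\cost(\alpha)=\frac1n\sum_{i=1}^n\sum_{\{u,v\}}|\alpha(u,v)-\gamma_i(u,v)|$.}

In Example~\ref{ex}, the optimum is now $a\sim b\sim c>d$.

\begin{theorem}\label{t:weak}
Weak-Order Kemeny Consensus has a deterministic EPTAS.
\end{theorem}

Here all pairs matter about equally. Each pair costs between $0$ and $2$, and
the costs of two different outcomes for a pair sum to at least $1$. So two
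weak orders $\alpha$ and $\alpha'$ differ on at most
$\cost(\alpha)+\cost(\alpha')$ pairs. This lets us follow the approach of
\citet{kms}. To deal with large classes, we divide at a random pivot, as in
\citet{acn}.

A \emph{place} in a weak order is either one of its classes or a gap before,
between, or after its classes. A place determines how a new candidate put
there relates to each of the existing ones.

\begin{lemma}\label{l:place}
Suppose that weak orders $\alpha$ and $\alpha'$ on a set $U$ differ on at most
$\Delta$ pairs. For every place in $\alpha$, there is a place in $\alpha'$
that has the same relation to all but at most $3\sqrt\Delta$ members of $U$.
\end{lemma}

\begin{proof}
Let $P$ be the set of candidates above the given place, and let $T$ be the set
of those tied with it. If $|T|>\sqrt\Delta$, then some $z\in T$ is in at most
$2\sqrt\Delta$ of the differing pairs, and we take the class of $z$ in
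$\alpha'$.

Otherwise, let $S$ be the smallest union of top classes of $\alpha'$ with
$|P\setminus S|\le\sqrt\Delta$. If $S$ is nonempty, let $S^-$ be $S$ without
its last class. The two orders differ on every pair with one member in
$P\setminus S^-$ and the other in $S\setminus P$. Since
$|P\setminus S^-|>\sqrt\Delta$, we have $|S\setminus P|\le\sqrt\Delta$, and
this also holds if $S$ is empty. Take the gap after $S$. The relation changes
only for members of $P\setminus S$, $S\setminus P$, and $T$.
\end{proof}

Call a weak order $\pi$ \emph{locally optimal} if removing one candidate and
putting it at another place never lowers the cost. An \emph{interval} of $\pi$
is now a union of consecutive classes. The restriction of a locally optimal
weak order to an interval is locally optimal for the election restricted to
that interval.

\begin{lemma}\label{l:pivot}
Let $\pi$ be a locally optimal weak order of cost $x$ on a set $I$ of $s$
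candidates, and choose $z\in I$ uniformly at random. The cheapest weak order
that agrees with $\pi$ on all pairs containing $z$ has expected cost at most
$\opt(I)+85\,x^{3/2}/s$.
\end{lemma}

\begin{proof}
Let $\sigma$ be optimal on $I$, and let $\Delta\le2x$ be the number of pairs
on which $\pi$ and $\sigma$ differ. Let $M$ be the set of candidates whose
relation to $z$ differs. Since $\E|M|=2\Delta/s$ and $30\cdot2^{3/2}<85$, it
suffices to find a suitable weak order of cost at most
$\opt(I)+15|M|\sqrt\Delta$. If $|M|>\sqrt\Delta$, then $\pi$ itself will do,
since $x\le\opt(I)+2\Delta$. So assume $|M|\le\sqrt\Delta$.

Let $U=I\setminus M$. For $v\in M$, let $y_\pi(v)$ and $y_\sigma(v)$ be what
the two orders pay for the pairs between $v$ and $U$. By Lemma~\ref{l:place},
the restriction $\pi|_U$ has a place where these pairs cost at most
$y_\sigma(v)+6\sqrt\Delta$. We could move $v$ to such a place in $\pi$, so
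local optimality gives
\[ y_\pi(v)\le y_\sigma(v)+6\sqrt\Delta+2|M|\le y_\sigma(v)+8\sqrt\Delta. \]

Conversely, $\sigma|_U$ has a place that relates to $z$ as $v$ does in $\pi$,
and where these pairs cost at most $y_\pi(v)+6\sqrt\Delta$. To see this, note
that $\pi|_U$ and $\sigma|_U$ have the same candidates above $z$, tied with
$z$, and below $z$. If $\pi$ ties $v$ with $z$, take the class of $z$.
Otherwise, apply Lemma~\ref{l:place} to the part of $U$ that $\pi$ puts on the
same side of $z$ as $v$.

Insert every $v\in M$ into $\sigma|_U$ at such a place, ordering candidates in
the same gap arbitrarily. The result agrees with $\pi$ on all pairs containing
$z$. The pairs within $M$ cost at most $|M|^2$, so the total is at most
$\opt(I)+14|M|\sqrt\Delta+|M|^2\le\opt(I)+15|M|\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
The cost is the average distance to the votes in a metric, so the cheapest
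vote costs at most $2\,\opt$. Starting from it, make improving moves until a
locally optimal $\pi$ is reached. This takes at most $nm^2$ moves.

Let $\eta=\varepsilon/1532$. For each interval of $\pi$, say of size $s$, find
a weak order within $\eta^3s^2$ of its optimum. Lemma~\ref{l:dense} does this
if we let $B(u,v)$ be the cost of $u>v$ minus the cost of $u\sim v$. Keep the
restriction of $\pi$ instead if that is cheaper. Output the cheapest
concatenation of these weak orders over all partitions of $\pi$ into
intervals, found as in Section~\ref{s:scheme}.

For the analysis, consider an interval $I$ of size $s$ on which $\pi$ has cost
$x$. Call $I$ \emph{dense} if $x\ge\eta^2s^2$. Partition $I$ into dense
intervals and single classes, order the dense parts optimally, and leave the
other parts tied. Let $Y(I)$ be the least cost obtainable in this way, minus
$\opt(I)$. We show by induction on $s$ that
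\begin{equation}\label{e:induction}
 Y(I)\le765\bigl((\eta-\lambda)x+\lambda^3s^2/3\bigr)
 \quad\text{for all }\lambda\in[0,\eta].
\end{equation}
If $I$ is empty or dense, then $Y(I)=0$. Otherwise the right side is smallest
at $\lambda=\sqrt x/s<\eta$, so it suffices to treat this $\lambda$. Let $I^+$
and $I^-$ be the parts of $I$ strictly above and strictly below a random
$z\in I$. Lemma~\ref{l:pivot} gives
\[ Y(I)\le85\lambda^3s^2+\E[Y(I^+)+Y(I^-)]. \]
The costs of $\pi$ on $I^+$ and $I^-$ sum to at most $x$, and
$\E[|I^+|^2+|I^-|^2]\le\frac2s\sum_{i=0}^{s-1}i^2\le2s^2/3$. Applying the
induction hypothesis to $I^+$ and $I^-$ with the same $\lambda$
proves~\eqref{e:induction}, because $85+765\cdot2/9=765/3$.

Taking $I=C$ and $\lambda=0$ gives $Y(C)\le765\,\eta\,\cost(\pi)$. On a dense
part, the error of the algorithm is at most $\eta^3s^2\le\eta x$. So the
output costs at most $\opt+766\,\eta\,\cost(\pi)\le(1+\varepsilon)\opt$.
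\end{proof}

\section{Conclusion}

A Kemeny consensus can be approximated arbitrarily well in polynomial time
when the votes contain ties, whether or not ties are allowed in the consensus.
When the consensus is a ranking, the triangle inequality is the only property
of elections that is needed.

Our schemes are not practical. As presented, the factor $f(\varepsilon)$ is
triply exponential in a power of $1/\varepsilon$ in Theorem~\ref{t:main}, and
doubly exponential in Theorem~\ref{t:weak}. It would be good to reduce this.
We also ask whether there is a PTAS when only the symmetric function $d$ is
assumed to satisfy the triangle inequality. This would include
Theorem~\ref{t:main}, FAS in tournaments, and FAS in bipartite tournaments.

\appendix

\section{Appendix}

\subsection*{Proof of Lemma~\ref{l:dense}}

We use the following result of \citet[Theorem~2.1]{flz}. Given $\eta>0$ and
$B\in[-1,1]^{m\times m}$, a deterministic algorithm finds, in
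$\eta^{-O(1)}m^2$ steps, sets $S_1,T_1,\dots,S_r,T_r$ with $r=O(\eta^{-16})$
and a linear combination $B'$ of the matrices
$\mathbf 1_{S_i}\mathbf 1_{T_i}^\top$ such that $\|B-B'\|\le\eta m$ in the
spectral norm.

Let $q=\lceil16/\delta\rceil$ and $\eta=1/q^2$. If $m<q$, try all orders.
Otherwise, the sets above partition $C$ into at most $4^r$ atoms. Let $\Pi$ be
the orthogonal projection that averages a vector over each atom, and let
$B''=\Pi B\Pi$. This matrix has entries in $[-1,1]$ and is constant on each
product of two atoms. Since $\Pi B'\Pi=B'$, we have $\|B-B''\|\le2\eta m$. So
the sums of $B$ and $B''$ over any rectangle $S\times T$ differ by at most
$2\eta m^2$.

Consider any weak order; total orders are a special case. Cut a linear
extension of it into at most $q$ nonempty segments $P_1,P_2,\dots$ of size at
most $\lceil m/q\rceil\le2m/q$. Let $Q_0=C$, and let $Q_i$ be the set of
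candidates strictly below all members of $P_i$. The relation $>$ contains the
disjoint rectangles $P_i\times Q_i$. Each of its other pairs lies in some
$P_i\times(Q_{i-1}\setminus Q_i)$. The sets $Q_{i-1}\setminus Q_i$ are
disjoint, so there are at most $2m^2/q$ such pairs. Hence the values of the
order under $B$ and $B''$ differ by at most $2q\eta m^2+4m^2/q=6m^2/q$.

Split the atoms into at most $4^r+q$ chunks of size at most
$\lceil m/q\rceil$, and set the entries of $B''$ within each chunk to zero.
This changes the value of any order by at most $2m^2/q$. The members of a
chunk now have the same entries with respect to all other candidates, and zero
entries among themselves. As in Lemma~\ref{l:clone}, we can move all of them
to the cheapest member without increasing the value. So some optimal total
order keeps each chunk consecutive, and some optimal weak order keeps each
chunk tied.

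We can therefore optimize the modified objective exactly, by trying all total
orders, or all weak orders, of the chunks. Their number is bounded in terms of
$\delta$ alone. The modified objective is within $8m^2/q$ of the original one
on every order, so the result is within $16m^2/q\le\delta m^2$ of the
optimum.\qed

\end{document}
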